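\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Ising Hamiltonian and Ground-State Selection in Coupled Fibre-Based Optical Parametric Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Here, we prove that $N$ weakly coupled fibre-based Optical Parametric Oscillators (OPOs) with normal dispersion minimise an Ising Hamiltonian. We work with the full parametrically driven Lugiato-Lefever equations and an arbitrary symmetric coupling matrix, without a plane-wave ansatz. A spin configuration that initially occupies a sufficiently long piece of the cavity later bounds the mean Ising energy of the whole cavity. The error per spin is independent of $N$, and the time scale is optimal. As a consequence, one fixed initial field relaxes to Ising ground states, up to narrow domain walls, for every coupling matrix of a given size and minimal energy gap. Neither noise nor annealing is needed, but this universal field requires an exponentially long cavity. For anomalous dispersion, we show that coincident phase solitons are unstable unless their signs form a ground state.
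\end{abstract}

\section{Start}
We consider $N$ fibre OPOs, each described by the mean-field model of Ref.~[2], with linear coupling:
\begin{equation}
\frac{\partial u_j}{\partial T}= i|u_j|^2u_j+is\Big(\frac{\partial^2u_j}{\partial\tau^2}+\varepsilon\sum_{k=1}^NJ_{jk}u_k\Big)-(1+i\Delta)u_j+\mu u_j^*.
\label{equ:model}
\end{equation}
The slow time $T$ counts roundtrips, and the fast time $\tau$ runs over a ring of length $L$. Further, $\Delta$ is the detuning, $\mu>1$ the pump, and $\varepsilon>0$ the coupling strength. The group-velocity dispersion (GVD) is normal for $s=-1$ and anomalous for $s=1$. The matrix $J$ is real and symmetric, with $J_{jj}=0$, and is normalised by $\sum_k|J_{jk}|\le1$ for all $j$. It defines the Ising Hamiltonian
\begin{equation}
H(\sigma)=-\frac12\sum_{j,k}J_{jk}\sigma_j\sigma_k,\qquad\sigma\in\{-1,1\}^N.
\end{equation}
Note that $|H|\le N/2$ and that one spin flip changes $H$ by at most $2$.

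Zajnulina [1] obtained an Ising-type expression for coupled fibre OPOs from a plane-wave ansatz. That derivation is expressly heuristic, and it leaves open whether the field ever minimises the expression. For single-mode oscillators, more is known. At large pump, the global minima of the oscillator potential encode Ising ground states [3, 4]. However, at weak coupling all $2^N$ configurations are stable (cf.~[5]). A choice between them then relies on noise-induced switching [6] or on an eigenvector of $J$ selected at threshold, whose signs need not form a ground state [7].

We show that the fibre dispersion makes this choice deterministically. Different parts of the ring can carry different configurations, and the ring ends up at least as low in Ising energy as the best of them, up to a small error (Theorem~\ref{thm:min}). To our knowledge, the resulting Theorem~\ref{thm:ground} is the first proof that a noiseless OPO network with constant parameters reaches the ground state of an arbitrary instance from an initial field that does not depend on the instance.

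The idea that a deeper potential well invades a shallower one is classical [10], and it also underlies spatial coupling in coding theory [13]. Localised energy estimates were developed for parabolic and damped hyperbolic gradient systems in Ref.~[11], and for wells of equal depth in Ref.~[12]. We borrow this method. Our equation is of Schr\"odinger type, has $2^N$ competing wells, and is treated uniformly in $N$ with no genericity assumption. Our domain walls move along $\tau$, unlike those of Ref.~[14], which move through the spin lattice.

\section{Rotated Nonlinear Schr\"odinger Equation}
\label{sec:rot}
We first rotate the phase as in Refs.~[8, 9]. Set
\begin{equation}
\nu=\sqrt{\mu^2-1},\qquad b=\nu+\Delta,\qquad c=\nu-\Delta,\qquad \mu e^{-2i\theta}=1-i\nu,
\end{equation}
and write $u_j=e^{i\theta}w_j$ with $w_j=p_j+iq_j$. A dot denotes $\partial_T$ and a prime on a field denotes $\partial_\tau$. The loss and pump terms become $-w_j+(1-i\nu)w_j^*=-2iq_j-i\nu w_j^*$. Thus, Eq.~\ref{equ:model} is equivalent to
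\begin{equation}
\begin{gathered}
\dot p=-(M+\nu)q,\qquad \dot q=(M-\nu)p-2q,\\
M=s(\partial_\tau^2+\varepsilon J)+\mathrm{diag}(|w_j|^2)-\Delta.
\end{gathered}
\label{equ:pq}
\end{equation}
The spins are read out from the quadrature $p$, with $\mathrm{sign}\,0:=1$:
\begin{equation}
\sigma_j(\tau,T)=\mathrm{sign}\,p_j(\tau,T),\qquad \bar H(T)=\frac1L\int H(\sigma(\tau,T))\,d\tau.
\end{equation}
To one resonator we assign the energy
\begin{equation}
\begin{gathered}
E_j=\int\Big(\tfrac12|w_j'|^2+W(w_j)\Big)d\tau,\\
W(p+iq)=U(p)+\tfrac12(c+p^2)q^2+\tfrac14q^4,\qquad U(p)=\tfrac14(p^2-b)^2.
\end{gathered}
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm, $\langle\cdot,\cdot\rangle$ for the real $L^2$ product, and $\|\cdot\|_{\pm1}$ for the Sobolev norms of order $\pm1$.

Until Sec.~\ref{sec:disp}, we make the following assumptions.
\begin{itemize}
\item The GVD is normal and the pump is above the oscillation threshold: $s=-1$ and $\mu^2>1+\Delta^2$. Then $b,c>0$, and $W\ge0$ vanishes only at $\pm\sqrt b$.
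\item The initial field is smooth, and for some $R\ge0$ and all $j$,
\begin{equation}
E_j(0)\le R,\qquad\|w_j''(\cdot,0)\|\le R.
\label{equ:data}
\end{equation}
The number $R$ is arbitrary. It limits the number of initial domain walls per resonator, but not their positions.
\item The coupling is weak and the ring is long:
\begin{equation}
1/\varepsilon\le L\le\delta/\varepsilon^2.
\label{equ:regime}
\end{equation}
Here, $0<\delta\le\min(1/4,c/2)$ is a sufficiently small constant depending only on $\mu,\Delta,R$. In particular, $\varepsilon\le\delta$ and $L\ge1/\delta$.
\end{itemize}
The letter $C$ and the symbol $O(\cdot)$ stand for constants that depend only on $\mu,\Delta,R$. They do not depend on $N$, $J$, $\varepsilon$, $L$, or $T$.

\section{Basic Hamiltonian}
Let us define
\begin{equation}
\mathcal H=\int e\,d\tau,\qquad e=\tfrac12|w'|^2+V,\qquad V=\sum_jW(w_j)-\frac\varepsilon2\sum_{j,k}J_{jk}\,\mathrm{Re}(w_jw_k^*).
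\end{equation}
In the original fields, up to a constant, the density reads as
\begin{equation}
e=\sum_j\Big(\frac{|u_j'|^2}{2}+\frac{|u_j|^4}{4}-\frac\Delta2|u_j|^2-\frac\nu2\mathrm{Re}\big(e^{-2i\theta}u_j^2\big)\Big)-\frac\varepsilon2\sum_{j,k}J_{jk}\,\mathrm{Re}(u_ju_k^*).
\end{equation}
These are the five contributions sought in Ref.~[1]: GVD, Kerr effect, detuning, pump, and coupling. The losses enter through $\nu$ and $\theta$.

With the variational derivatives $\mathcal H_p=-p''+V_p$ and $\mathcal H_q=-q''+V_q$, Eq.~\ref{equ:pq} takes the form
\begin{equation}
\dot p=-\mathcal H_q,\qquad\dot q=\mathcal H_p-2q.
\label{equ:ham}
\end{equation}
Multiply these equations by $\mathcal H_p$ and $\mathcal H_q$, respectively, add them, and integrate. This gives the exact balance
\begin{equation}
\dot{\mathcal H}=-2\int D\,d\tau,\qquad D:=|q'|^2+q\cdot V_q\ge|q'|^2+\frac c2|q|^2,
\label{equ:balance}
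\end{equation}
where we used $V_{q_j}=(c+|w_j|^2)q_j-\varepsilon(Jq)_j$ and $\varepsilon\le c/2$.

The Sobolev spaces $H^k$, $k\ge1$, on the ring are algebras. Duhamel's formula therefore gives unique local solutions, which depend continuously on the data and persist while they stay bounded. Eq.~\ref{equ:balance} bounds the $H^1$ norm, so our solution is smooth for all $T\ge0$.

Eq.~\ref{equ:balance} alone does not prevent the field from stopping in a poor local minimum. For this, we need local versions of the balance.

\section{Extension of the Energy Balance}

\subsection{Contribution of the Domain Walls}
A single wall has the energy $S=\int_{-\sqrt b}^{\sqrt b}\sqrt{2U(y)}\,dy$. The coupling can release an energy of order $\varepsilon L$ per resonator, which may be far larger than $S$. We show that it is nevertheless not converted into new walls. The reason is that nearly stationary fields have nearly quantised energy.

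\begin{lemma}
\label{lem:quant}
For all $R',\eta>0$ there is $\delta'>0$ with the following property. Let $L\ge1/\delta'$, and let $y$ be a real function on the ring with $E(y)=\int(\frac12y'^2+U(y))\le R'$. If $r=-y''+U_p(y)$ satisfies $\|r\|\le\delta'$, then $E(y)$ lies within $\eta$ of an integer multiple of $S$.
\end{lemma}

\begin{proof}
In this proof, constants depend on $b$ and $R'$. The function $P=\frac12y'^2-U(y)$ satisfies $P'=-y'r$ and $\int|P|\le R'$. Hence,
\[
\sup|P|\le R'/L+\sqrt{2R'}\,\delta'\le C\delta'.
\]
Fix $0<\alpha\le\sqrt b/4$ and let $B=\{\tau:|y|<\sqrt b-\alpha\}$. On $B$ we have $U\ge b\alpha^2/4$, so $|B|\le C/\alpha^2$. If $\delta'/\alpha^2$ is small, $y'$ does not vanish on the closure of $B$. Then $B$ consists of $n$ arcs, on each of which $y$ passes monotonically between $-(\sqrt b-\alpha)$ and $\sqrt b-\alpha$. Since
\[
0\le\tfrac12y'^2+U-|y'|\sqrt{2U}=\tfrac12\big(|y'|-\sqrt{2U}\big)^2\le|P|,
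\]
we get $n\le C$, and the energy on $B$ is $nS+O(\alpha^2+\delta'/\alpha^2)$.

Outside $B$, put $z=y-\sqrt b\,\mathrm{sign}\,y$. There,
\[
zU_p(y)=z^2|y|(|y|+\sqrt b)\ge U(y)\ge bz^2/4.
\]
At the $2n$ endpoints, $|z|=\alpha$ and $|y'|\le C\alpha$. Multiplying $r$ by $z$ and integrating by parts gives
\[
\int_{B^c}\big(y'^2+U\big)\le C\alpha^2+\int_{B^c}|rz|\le C(\alpha^2+\delta').
\]
It remains to choose first $\alpha$ and then $\delta'$ small.
\end{proof}

\begin{lemma}
\label{lem:walls}
Let $n=\lceil R/S\rceil$. Then $E_j(T)\le(n+1)S$ for all $j$ and all $T\ge0$.
\end{lemma}

\begin{proof}
Consider the maximal time interval on which this bound holds for all $j$. On it,
\begin{equation}
\sup|w_j|+\|w_j'\|+\|q_j\|+\|\nabla W(w_j)\|\le C.
\label{equ:apriori}
\end{equation}
Here, we used the Sobolev inequality on unit intervals and $|\nabla W|^2\le CW$ on bounded sets. Consequently, multiplication by a fixed polynomial in $p_j,q_j$ is bounded on $H^1$. Also, the coupling term $f_j=-\varepsilon(Jw)_j$ obeys $\|f_j\|_1\le C\varepsilon\sqrt L\le C\sqrt\delta$.

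Fix $j$ and drop the index. With $g=-p''+W_p$ and $h=-q''+W_q$, we have
\begin{equation}
\dot p=-h-\mathrm{Im}f,\qquad\dot q=g-2q+\mathrm{Re}f.
\label{equ:single}
\end{equation}
Moreover, $\|g\|_{-1}\le C$, $\|h\|_{-1}\le C\|q\|_1$, and $\langle h,q\rangle\ge\min(1,c)\|q\|_1^2$. Thus,
\[
\dot E=-2\langle h,q\rangle-\langle g,\mathrm{Im}f\rangle+\langle h,\mathrm{Re}f\rangle\le-2\min(1,c)\|q\|_1^2+C\sqrt\delta.
\]
As for damped wave equations [15], we add a cross term. Let $A=(1-\partial_\tau^2)^{-1}$ and $X=\langle q,Ag\rangle$. Then $|X|\le C$ and
\[
\dot X=\|g\|_{-1}^2+\langle\mathrm{Re}f-2q,Ag\rangle+\big\langle(-\partial_\tau^2+W_{pp})Aq,\dot p\big\rangle+\langle2pq\,Aq,\dot q\rangle.
\]
In the last two products, the left factors have $H^1$ norms at most $C\|q\|_1$ and $C\|q\|_1^2$. The right factors have $H^{-1}$ norms at most $C(\|q\|_1+\sqrt\delta)$ and $C$. Therefore,
\[
\dot X\ge\tfrac12\|g\|_{-1}^2-C\|q\|_1^2-C\sqrt\delta.
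\]
For small constants $\kappa,\kappa'>0$ independent of $\delta$, the function $F=E-\kappa X$ thus satisfies
\begin{equation}
|F-E|\le S/8,\qquad\dot F\le-\kappa'\rho^2+C\sqrt\delta,\qquad\rho:=\|q\|_1+\|g\|_{-1}.
\label{equ:F}
\end{equation}

Now put $y=p-Ag$. Then $\|y-p\|_1\le\rho$ and
\[
-y''+U_p(y)=U_p(y)-U_p(p)-pq^2+Ag.
\]
For $\rho\le1$, the right side has $L^2$ norm at most $C\rho$, and $|E(y)-E|\le C\rho$. By Lemma~\ref{lem:quant}, there is $\rho_0>0$ such that, for all small $\delta$, the inequality $\rho\le\rho_0$ places $E$ within $S/4$ of a multiple of $S$.

If $F=(n+\frac12)S$, then $E$ is at least $3S/8$ away from every such multiple. Hence $\rho>\rho_0$, and Eq.~\ref{equ:F} gives $\dot F<0$ for small $\delta$. Since $F(0)\le(n+\frac18)S$, this level is never reached. So $E_j\le(n+\frac58)S$ for all $j$, and the maximal interval is $[0,\infty)$.
\end{proof}

Eq.~\ref{equ:apriori} now holds for all times. This allows us to identify the Ising term in $\mathcal H$. Write $w_j=\sqrt b\,\sigma_j+r_j$. Then $|r_j|^2\le CW(w_j)$, so $\|r_j\|\le C$. Replacing $w_j$ by $\sqrt b\,\sigma_j$ in the coupling energy costs at most $CN\varepsilon(\sqrt L+1)\le CN$. For every weight $0\le\chi(\tau)\le1$ and every $T$, we obtain
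\begin{equation}
\int\chi e\,d\tau=\varepsilon b\int\chi H(\sigma(\tau,T))\,d\tau+O(N).
\label{equ:ising}
\end{equation}

\subsection{Contribution of Short Waves}
The energy flux of a Schr\"odinger equation contains second derivatives. These are controlled by the losses.

\begin{lemma}
\label{lem:H2}
For all $j$ and $T$, we have $\|w_j''\|+\|\dot w_j\|\le C$.
\end{lemma}

\begin{proof}
Drop the index again, and let $Y=\max_k\|w_k''\|$. Eq.~\ref{equ:single} gives $\|\dot w\|\le\|w''\|+C$. Identify $\mathbb C$ with $\mathbb R^2$ and put $v=w'$ and $\Lambda=-\partial_\tau^2+\nabla^2W(w)$. Then
\[
\dot v=i\Lambda v-2iq'+if'.
\]
For $Q=\frac12\langle v,\Lambda v\rangle$, we use $\langle\Lambda v,i\Lambda v\rangle=0$ to find
\begin{align*}
\dot Q&=-2\langle\Lambda v,iq'\rangle+\langle\Lambda v,if'\rangle+\tfrac12\int\nabla^3W(w)[\dot w,v,v]\,d\tau\\
&\le-2\|q''\|^2+\varepsilon Y^2+C(1+\|w''\|)^{3/2}.
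\end{align*}
The last step uses $\|f''\|\le\varepsilon Y$, $\|v\|\le C$, and $\sup|v|^2\le C\|v\|\|v\|_1$. For $Z=\langle p',q'\rangle$, Eq.~\ref{equ:single} gives
\[
\dot Z=-\langle\dot p,q''\rangle-\langle p'',\dot q\rangle=\|p''\|^2-\|q''\|^2+O(\|w''\|).
\]
Hence, $G_j=Q_j-Z_j=\frac12\|w_j''\|^2+O(1)$ satisfies
\[
\dot G_j\le-\|w_j''\|^2+\varepsilon Y^2+C(1+\|w_j''\|)^{3/2}.
\]
If $j$ maximises $G_j$, then $Y^2\le\|w_j''\|^2+C$, and so $\dot G_j\le-G_j+C$. By Eq.~\ref{equ:data}, $\max_jG_j$ stays bounded.
\end{proof}

\subsection{Local Energy and Momentum}
Take $\tau\in[-L/2,L/2]$. For $1\le\ell\le L$, let $\chi_\ell=\cos^2(\pi\tau/\ell)$ on $|\tau|\le\ell/2$ and $\chi_\ell=0$ elsewhere. For $\ell>L$, let $\chi_\ell=1$. In both cases, $|\chi_\ell'|\le2\pi\sqrt{\chi_\ell}/\ell$ and $|\chi_\ell''|\le2\pi^2/\ell^2$.

We repeat the derivation of Eq.~\ref{equ:balance} with the weight $\chi=\chi_\ell$ and insert $\dot p=q''-V_q$:
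\begin{align*}
\frac{d}{dT}\int\chi e&=-2\int\chi\,q\cdot\mathcal H_q-\int\chi'\,(p'\cdot\dot p+q'\cdot\dot q)\\
&=-2\int\chi D+\int\chi''p'\cdot q'+\int\chi'\big[q'\cdot(p''-\dot q-2q)+p'\cdot V_q\big].
\end{align*}
By Eq.~\ref{equ:apriori} and Lemma~\ref{lem:H2}, the vectors $p',p'',q,q',\dot q$ have $L^2$ norms at most $C\sqrt N$. Also, $|q'|+|V_q|\le C\sqrt D$. The second integral is therefore $O(N/\ell^2)$, and the third is at most $C\sqrt N\,\ell^{-1}(\int\chi D)^{1/2}$. Young's inequality yields
\begin{equation}
\frac{d}{dT}\int\chi_\ell\,e\,d\tau\le-\int\chi_\ell D\,d\tau+\frac{CN}{\ell^2}.
\label{equ:local}
\end{equation}
So a region of low energy survives for times of order $\ell^2$.

To see that it also spreads, consider the momentum density $m=q\cdot p'$. The decay of the total momentum is well known [9]; we need its local form. From Eq.~\ref{equ:ham},
\[
\dot m+2m=\mathcal H_p\cdot p'+\mathcal H_q\cdot q'+(q\cdot\dot p)'.
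\]
The first two terms add up to $(V-\frac12|w'|^2)'$, and $q\cdot\dot p=(q\cdot q')'-D$. Thus, we have the continuity equation
\begin{equation}
\dot m+2m=\Pi',\qquad\Pi=e-|w'|^2-D+(q\cdot q')'.
\label{equ:mom}
\end{equation}
By Eq.~\ref{equ:apriori} and one integration by parts,
\begin{equation}
\int\chi_\ell\,\Pi\,d\tau=\int\chi_\ell\,e\,d\tau+O(N).
\label{equ:stress}
\end{equation}
An energy difference between two regions therefore requires momentum between them. This requires $q\ne0$, which costs dissipation.

\section{Minimise!}
We now combine the two local laws, under the assumptions of Sec.~\ref{sec:rot}.

\begin{theorem}
\label{thm:min}
Suppose that $\sigma(\tau,0)=\sigma^0$ on an arc of length $\ell$. Then, for all $T>0$,
\begin{equation}
\bar H(T)\le H(\sigma^0)+CN\left(\frac1{\sqrt{\varepsilon\ell}}+\sqrt{\frac{L}{\varepsilon T}}\right).
\label{equ:main}
\end{equation}
Moreover,
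\begin{equation}
|\bar H(T)-\bar H(0)|\le CN\left(\frac1L+\sqrt{\frac{\varepsilon T}{L}}\right).
\label{equ:speed}
\end{equation}
\end{theorem}

The arc only has to be long compared with $1/\varepsilon$, and it may be an arbitrarily small fraction of the ring. If several such arcs are present, Eq.~\ref{equ:main} applies to the best one. By Eq.~\ref{equ:speed}, a fixed change of the energy per spin takes a time at least of order $L/\varepsilon$. The time scale in Eq.~\ref{equ:main} is therefore optimal.

\begin{proof}
Since $|H|\le N/2$, it suffices to prove Eq.~\ref{equ:main} for $\varepsilon\ell\ge1$ and $T\ge L/\varepsilon$. Centre the arc at $\tau=0$. Let $\ell_k=2^k\ell$ and $\chi_k=\chi_{\ell_k}$, and let $K$ be the first index with $\ell_K>L$. For $0\le k\le K$, we have $\ell_k/2\le\int\chi_k\le\ell_k$. Define the mean densities
\[
\bar e_k=\int\chi_ke\Big/\int\chi_k,\qquad\text{so that}\qquad\bar e_K=\mathcal H/L.
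\]

\emph{Doubling the window.} We claim that, for $k<K$, $T_0\ge0$, and $1\le t\le\ell_k^2$,
\begin{equation}
\bar e_{k+1}(T_0+t)\le\bar e_k(T_0)+CN\sqrt{\varepsilon\ell_k/t}.
\label{equ:double}
\end{equation}
Eq.~\ref{equ:ising} gives $|\int\chi_{k+2}e|\le CN\varepsilon\ell_k$ at all times. Integrating Eq.~\ref{equ:local}, we get
\begin{equation}
\int_{T_0}^{T_0+t}\!\!\int\chi_{k+2}D\,d\tau\,dT\le CN\varepsilon\ell_k.
\label{equ:diss}
\end{equation}
Let $\Phi$ be the odd primitive of $\chi_{k+1}/\!\int\chi_{k+1}-\chi_k/\!\int\chi_k$. It is periodic and satisfies $|\Phi|\le1$. It is supported within the support of $\chi_{k+1}$, where $\chi_{k+2}\ge1/2$. Hence,
\[
\Big|\int\Phi m\Big|\le C\sqrt N\Big(\int\chi_{k+2}D\Big)^{1/2}\le CN.
\]
Multiply Eq.~\ref{equ:mom} by $\Phi$, integrate, and use Eq.~\ref{equ:stress}:
\[
\bar e_{k+1}-\bar e_k=-\frac{d}{dT}\int\Phi m-2\int\Phi m+O(N/\ell_k).
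\]
We average this over $[T_0,T_0+t]$ and apply the Cauchy-Schwarz inequality with Eq.~\ref{equ:diss}. At some time in this interval,
\[
\bar e_{k+1}-\bar e_k\le CN\Big(\frac1t+\sqrt{\frac{\varepsilon\ell_k}{t}}+\frac1{\ell_k}\Big).
\]
By Eq.~\ref{equ:local}, neither $\bar e_k$ nor $\bar e_{k+1}$ can increase by more than $CN/\ell_k$ within the interval. Both $1/t$ and $1/\ell_k$ are at most $\sqrt{\varepsilon\ell_k/t}$. This proves Eq.~\ref{equ:double}.

\emph{Reaching the whole ring.} Apply Eq.~\ref{equ:double} successively for $k=0,\dots,K-1$ with the durations
\[
t_k=\min\Big(\ell_k^2,\ \tfrac14T\sqrt{\ell_k/L}\Big).
\]
These satisfy $t_k\ge1$ and $\sum_kt_k\le T$. The errors form two geometric series:
\[
\sum_{k<K}\sqrt{\frac{\varepsilon\ell_k}{t_k}}\le\sum_{k<K}\Big(\sqrt{\frac{\varepsilon}{\ell_k}}+2\sqrt{\frac\varepsilon T}\,(\ell_kL)^{1/4}\Big)\le C\Big(\sqrt{\frac\varepsilon\ell}+\sqrt{\frac{\varepsilon L}{T}}\Big).
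\]
After the last step, $\bar e_K$ does not increase, by Eq.~\ref{equ:balance}. Finally, Eq.~\ref{equ:ising} gives
\[
\bar e_0(0)=\varepsilon bH(\sigma^0)+O(N/\ell),\qquad\bar e_K(T)=\varepsilon b\bar H(T)+O(N/L).
\]
Division by $\varepsilon b$ yields Eq.~\ref{equ:main}.

\emph{The speed limit.} Choose a smooth function $\zeta$ with $|\zeta|\le1$ and $\zeta(x)=\mathrm{sign}\,x$ for $|x|\ge\sqrt b/2$. Put
\[
I(T)=\sum_j\int\zeta(p_j(\tau,0))\,\zeta(p_j(\tau,T))\,d\tau.
\]
By Lemma~\ref{lem:walls}, each set $\{|p_j|<\sqrt b/2\}$ has length at most $C$. The factor multiplying $\dot p_j$ in $\dot I$ thus has $H^1$ norm at most $C$, and
\[
|\dot I|\le C\sum_j\|\dot p_j\|_{-1}\le C\sqrt N\Big(\int D\Big)^{1/2}.
\]
Eqs.~\ref{equ:balance} and \ref{equ:ising} bound the total dissipation by $CN\varepsilon L$. Therefore, $|I(T)-I(0)|\le CN\sqrt{\varepsilon LT}$. On the other hand,
\[
I(0)-I(T)=2\sum_j\big|\{\tau:\sigma_j(\tau,T)\ne\sigma_j(\tau,0)\}\big|+O(N).
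\]
Each flip changes $H$ by at most $2$, and Eq.~\ref{equ:speed} follows.
\end{proof}

The discreteness of the Ising levels turns this estimate into an exact statement. For $J\ne0$, let $\Gamma$ be the gap between the two lowest distinct values of $H$. Some ground state is one flip away from an excited state, so $\Gamma\le2$.

\begin{theorem}
\label{thm:ground}
There is $C_1=C_1(\mu,\Delta,R)$ such that the following holds.
\begin{enumerate}
\item[(a)] Suppose that the initial field shows a ground state on an arc of length $\ell\ge C_1N^2/(\Gamma^2\varepsilon)$. Then, for all sufficiently large $T$, the configuration $\sigma(\tau,T)$ is a ground state for every $\tau$ outside a set of length at most $C_1N\log(1/\varepsilon)$.
\item[(b)] Fix $N$ and $0<\Gamma_0\le2$. There is $R$ such that, for all sufficiently small $\varepsilon$, one length $L$ and one initial field give the conclusion of (a) for every $J$ with $\Gamma\ge\Gamma_0$.
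\end{enumerate}
\end{theorem}

\begin{proof}
(a) The fraction of the ring in excited states is at most $(\bar H-\min H)/\Gamma$. For large $C_1$ and $T$, this is below $1/2$ by Theorem~\ref{thm:min}. From $\ell\le L\le\delta/\varepsilon^2$ and $\Gamma\le2$, we also get
\begin{equation}
N\varepsilon\le2\Gamma/C_1,\qquad L\ge C_1N^2/(4\varepsilon).
\label{equ:small}
\end{equation}

By Lemma~\ref{lem:H2}, the orbit is precompact in $H^1$. Every sequence of times tending to infinity thus has a subsequence $T_n$ along which the field converges in $H^1$, and hence uniformly. By Eq.~\ref{equ:balance} and LaSalle's invariance principle, $q$ vanishes along the orbit of the limit. Eq.~\ref{equ:ham} then shows that the limit is stationary and solves
\[
-p_j''+U_p(p_j)=\varepsilon(Jp)_j.
\]
The right side is $O(\varepsilon)$ pointwise and $O(\sqrt\delta)$ in $L^2$. By the proof of Lemma~\ref{lem:quant}, the set $B_j=\{|p_j|<3\sqrt b/4\}$ consists of at most $C$ arcs of total length at most $C$. Outside $B_j$, the function $z=|p_j|-\sqrt b$ satisfies
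\[
-z''+\omega z=O(\varepsilon),\qquad\omega=|p_j|(|p_j|+\sqrt b)\ge b.
\]
The maximum principle gives $|z|\le C(\varepsilon+e^{-\sqrt b\,\mathrm{dist}(\tau,B_j)})$, without the exponential if $B_j$ is empty.

Let $\mathcal B$ be the set of points within distance $1+b^{-1/2}\log(1/\varepsilon)$ of $\bigcup_jB_j$. Then $|\mathcal B|\le CN\log(1/\varepsilon)$. On a unit neighbourhood of any point outside $\mathcal B$, both $z$ and $z''$ are $O(\varepsilon)$, and hence so is $p_j'$. Outside $\mathcal B$, we conclude that
\[
\Pi=V-\tfrac12|p'|^2=\varepsilon bH(\sigma(\tau))+O(N\varepsilon^2).
\]
But $\Pi$ is constant for a stationary field, by Eq.~\ref{equ:mom}. So $H(\sigma(\tau))$ varies by at most $CN\varepsilon$ outside $\mathcal B$.

For large $C_1$, Eq.~\ref{equ:small} gives $CN\varepsilon<\Gamma$ and $|\mathcal B|<L/2$. For large $n$, the read-out at time $T_n$ agrees with that of the limit outside $\mathcal B$. At least one point outside $\mathcal B$ shows a ground state, and therefore all of them do. Since the sequence of times was arbitrary, (a) follows.

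(b) Divide the ring into $2^N$ arcs of length $\ell$, separated by gaps of length $1$. Set $w=\sqrt b\,\sigma$ on the arcs, using each configuration once. Where a component changes sign across a gap, use a fixed smooth transition. Then Eq.~\ref{equ:data} holds with an $R$ that depends only on $N$ and $b$. This fixes $\delta$ and $C_1$, and we may take $C_1\ge4$. Choose $\ell=C_1N^2/(\Gamma_0^2\varepsilon)$ and $L=2^N(\ell+1)$. Eq.~\ref{equ:regime} holds for small $\varepsilon$, and for every $J$ one of the arcs carries a ground state.
\end{proof}

For example, unweighted Max-Cut on $N$ vertices corresponds to $J_{jk}=-1/N$ on the edges, so $\Gamma\ge2/N$. One initial field therefore serves for all such graphs.

The result has limits. Different ground states, such as $\sigma$ and $-\sigma$, may coexist on the final ring. The field in (b) contains all candidates, so the ring compares them in parallel and no speed-up over exhaustive search is claimed. The constants depend on $R$, and a start from noise with a fixed density of walls is not covered.

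\section{A Note on Zero and Anomalous Dispersion}
\label{sec:disp}
Theorem~\ref{thm:min} fails without GVD, which is the starting approximation of Ref.~[1]. To see this, take a plane wave with $w(0)=\sqrt b\,\sigma$ and apply Lemma~\ref{lem:walls} with $R=0$ and $L=1/\varepsilon$. It gives $W(w_j)\le\varepsilon S$ for all $T$, whereas $p_j=0$ would require $W\ge b^2/4$. For small $\varepsilon$, no spin ever flips. Without GVD, each point $\tau$ follows this plane-wave equation separately, so a domain with $w(0)=\sqrt b\,\sigma$ keeps its configuration forever.

Let us finally turn to the bright phase solitons of Refs.~[1, 2]. Take $s=1$, $\Delta>\nu$, and $\tau\in\mathbb R$. Eq.~\ref{equ:pq} has the stationary solution $p=a$, $q=0$ if
\begin{equation}
-a_j''+ba_j-a_j^3=\varepsilon(Ja)_j.
\label{equ:soliton}
\end{equation}
At $\varepsilon=0$, this is solved by $a_j=\sigma_j\phi$ with $\phi=\sqrt{2b}\,\mathrm{sech}(\sqrt b\,\tau)$. The kernel of $-\partial_\tau^2+b-3\phi^2$ is spanned by the odd function $\phi'$. The implicit function theorem on even $H^2$ functions thus gives, for each $\sigma$, a state of coincident solitons $a=\sigma\phi+O(\varepsilon)$. From here on, constants may depend on $N$ and $J$.

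\begin{theorem}
For fixed $N$ and $J$ and sufficiently small $\varepsilon>0$, the linearisation about this state has a positive real eigenvalue whenever $\sigma$ is not a ground state of $H$.
\end{theorem}

\begin{proof}
Perturbations $(\xi,\eta)$ of $(p,q)$ obey $\dot\xi=\mathcal L_0\eta$ and $\dot\eta=-\mathcal L_1\xi-2\eta$, where
\begin{align*}
\mathcal L_0&=-\partial_\tau^2+\Delta-\nu-\mathrm{diag}(a_j^2)-\varepsilon J,\\
\mathcal L_1&=-\partial_\tau^2+b-3\,\mathrm{diag}(a_j^2)-\varepsilon J.
\end{align*}
We restrict both operators to odd functions. There, $-\partial_\tau^2-\phi^2\ge0$, because the zero-energy solution $\tanh(\sqrt b\,\tau)$ is positive for $\tau>0$. Hence, $\mathcal L_0\ge(\Delta-\nu)/2$ for small $\varepsilon$.

Differentiating Eq.~\ref{equ:soliton} gives $\mathcal L_1a'=0$. For $v_j=t_ja_j'$ with real $t_j$, it follows that
\begin{equation}
\langle v,\mathcal L_1v\rangle=\frac\varepsilon2\sum_{j,k}J_{jk}(t_j-t_k)^2\langle a_j',a_k'\rangle.
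\label{equ:lap}
\end{equation}
Choose $t_j=\sigma_j\sigma_j^0$, where $\sigma^0$ is a ground state. The right side becomes
\[
2\varepsilon\|\phi'\|^2\big(H(\sigma^0)-H(\sigma)\big)+O(\varepsilon^2)<0.
\]

Following Refs.~[8, 9], consider the self-adjoint operators $\mathcal L_1+\lambda(\lambda+2)\mathcal L_0^{-1}$ for $\lambda\ge0$. Their essential spectra lie in $[b-\varepsilon,\infty)$. The bottom of the spectrum is continuous in $\lambda$ and negative at $\lambda=0$. It is positive for large $\lambda$, since $\mathcal L_1-\mathcal L_0$ is bounded and $\mathcal L_0+x\mathcal L_0^{-1}\ge2\sqrt x$ for $x\ge0$. At some $\lambda>0$, there is therefore a null vector $\xi$. With $\eta=\lambda\mathcal L_0^{-1}\xi$, the perturbation $e^{\lambda T}(\xi,\eta)$ solves the linearised equations.
\end{proof}

Eq.~\ref{equ:lap} is the soliton counterpart of the signed-Laplacian criterion known for phase oscillators (cf.~[16]). It also shows that the converse of the theorem is false. For $N=3$ and $J_{jk}=-1/2$ ($j\ne k$), the ground state $\sigma=(1,1,-1)$ is unstable, as the choice $t=(1,-1,0)$ shows. With anomalous GVD, stable coincident solitons thus certify a ground state but need not exist. With normal GVD, Theorem~\ref{thm:ground} applies to every instance.

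\section{References}
\begin{enumerate}
\item M. Zajnulina, \emph{Ising Hamiltonian for Coupled Fibre-Based Optical Parametric Oscillators.} arXiv preprint (2024)
\item N. Englebert et al., \emph{Parametrically driven Kerr cavity solitons.} Nature Photonics 15, pp. 857--861 (2021)
\item B. Liu, K. Wang, D. Xiao \& Z. Yu, \emph{Mathematical Mechanism on Dynamical System Algorithms of the Ising Model.} arXiv:2012.01156 (2020)
\item A. Yamamura, H. Mabuchi \& S. Ganguli, \emph{Geometric landscape annealing as an optimization principle underlying the coherent Ising machine.} arXiv:2309.08119 (2023)
\item O. Ameye, A. Eichler \& O. Zilberberg, \emph{The parametric instability landscape of coupled Kerr parametric oscillators.} arXiv:2501.08793 (2025)
\item M. I. Dykman et al., \emph{Interaction-induced time-symmetry breaking in driven quantum oscillators.} Physical Review B 98, 195444 (2018)
\item J. Tosca et al., \emph{Ising selector machine by Kerr parametric oscillators.} arXiv:2604.12718 (2026)
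\item I. V. Barashenkov, M. M. Bogdan \& V. I. Korobov, \emph{Stability diagram of the phase-locked solitons in the parametrically driven, damped nonlinear Schr\"odinger equation.} Europhysics Letters 15, 113 (1991)
\item I. V. Barashenkov, S. R. Woodford \& E. V. Zemlyanaya, \emph{Parametrically driven dark solitons.} Physical Review Letters 90, 054103 (2003)
\item P. C. Fife \& J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions.} Archive for Rational Mechanics and Analysis 65, pp. 335--361 (1977)
\item E. Risler, \emph{Global behaviour of bistable solutions for gradient systems in one unbounded spatial dimension.} arXiv:1604.02002 (2016); hyperbolic case: arXiv:1703.01221 (2017)
\item F. Bethuel, G. Orlandi \& D. Smets, \emph{Slow motion for gradient systems with equal depth multiple-well potentials.} arXiv:0909.5315 (2009)
\item S. Kudekar, T. Richardson \& R. Urbanke, \emph{Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC.} IEEE Transactions on Information Theory 57, pp. 803--834 (2011)
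\item R. Hamerly et al., \emph{Topological defect formation in 1D and 2D spin chains realized by network of optical parametric oscillators.} arXiv:1605.08121 (2016)
\item A. Haraux \& M. A. Jendoubi, \emph{Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity.} Calculus of Variations and Partial Differential Equations 9, pp. 95--124 (1999)
\item A. Allibhoy \& F. Pasqualetti, \emph{Computing with Coupled Oscillator Networks: Optimization, Memory, and Modern AI Primitives.} arXiv:2610.39703 (2026)
\end{enumerate}

\end{document}
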